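\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}

\title{A Sparsification Approach to the Incremental Knapsack Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the incremental knapsack problem, items are added to a knapsack of growing capacity and are never removed, and the objective is a weighted sum of the profits held in the individual periods. Aouad and Segev proved that this strongly NP-hard problem admits a polynomial-time approximation scheme, running in $n^{\tilde O(1/\eps^3)}\cdot|\cI|^{O(1)}$ time on an instance $\cI$ with $n$ items. We give a short, self-contained proof of their theorem. A pairing rule leaves only $O(1/\eps)$ items of each rounded profit, after which a single dynamic program needs to remember only the few most profitable items in the knapsack. The same proof lowers the running time to $2^{\tilde O(1/\eps)}\cdot|\cI|^{O(1)}$.
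\end{abstract}

\section{Introduction}

The binary knapsack problem is the standard first example in the design of approximation schemes. Following \citet{IK75}, one rounds the profits to small integers and then tabulates the least weight at which each total profit can be reached. This paper shows that, after one preprocessing step, nearly the same method handles a multi-period extension of the problem.

\paragraph{The incremental knapsack problem.} In this extension, which goes back to \citet{Sharp07} and \citet{Hartline08}, the capacity increases over $T$ periods. A packed item stays in the knapsack until the end of the horizon, and in each period $t$ that it spends there it earns its profit multiplied by a coefficient $\lambda_t$. Packing an item early therefore collects more from it, but may delay a better item. Section~\ref{sec:model} has the formal definition.

\paragraph{Previous work.} The results most relevant to ours fall into four groups.
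\begin{itemize}
\item \emph{Hardness.} The problem is strongly NP-hard \citep{BSY13}, so it has no fully polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$.

\item \emph{Special cases.} A polynomial-time approximation scheme (PTAS) for constant $T$ was given by \citet{DPS18}. For equal coefficients $\lambda_t$, \citet{BSY13} obtained a PTAS when $T=O(\sqrt{\log n})$, and \citet{FM18} removed the restriction on $T$ by rounding a disjunctive linear relaxation.

\item \emph{General instances.} \citet{AS23} found a PTAS with no assumptions on the input. We compare with the 2020 arXiv version of their paper, where the running time is $n^{\tilde O(1/\eps^3)}\cdot|\cI|^{O(1)}$ for $n$ items and input size $|\cI|$. They first treat instances whose tail sums $\lambda_t+\cdots+\lambda_T$ have a bounded ratio, using a dynamic program over count vectors that is compressed by up-rounding and truncation. They then cluster the periods by a shifting argument, prove a structural result on how clusters interact with profit classes, and combine the clusters in a second dynamic program.

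\item \emph{Extensions.} For profits that depend arbitrarily on the insertion time, \citet{FSZ20} gave a $(\frac12-\eps)$-approximation and a quasi-PTAS. \citet{DFZ23} studied a class of submodular profits.
\end{itemize}

\paragraph{Research questions.} The argument of Aouad and Segev is the only proof of the general result that we know of. Can its two levels be replaced by one elementary dynamic program? And must the degree of the polynomial in the running time grow with $1/\eps$?

\subsection{Our contributions}

We show that one dynamic program suffices and that the degree can be fixed.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,\frac12]$, a deterministic algorithm finds a solution of value at least $(1-\eps)\cdot\opt$ for any incremental knapsack instance $\cI$ in time $2^{O(\frac1\eps\log^2\frac1\eps)}\cdot|\cI|^{O(1)}$.
\end{theorem}

Since $2^x\le n^x$ for $n\geq 2$ and $x\ge0$, this statement contains the main theorem of \citet{AS23}, including its time bound. To our knowledge, it is also the first efficient PTAS for the problem. The proof consists of three short lemmas and a recursion, and it relies on no external result.

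\paragraph{Approximation scheme for sparse instances.} Section~\ref{sec:sparse} deals with instances whose profits lie on a roughly geometric grid, with few items at each grid point. In such an instance, all items far below a given profit are together negligible compared with that profit. A dynamic program can therefore forget which of them it has packed, as long as it keeps counting their weight.

\paragraph{General approximation scheme.} Section~\ref{sec:general} makes any instance sparse. Among items of equal profit, we keep the $k=O(1/\eps)$ lightest and merge the rest in pairs, which then have twice the profit. In any period, a solution loses at most one item of the class, and only if it retains $k$ others from that class. This step does not look at the capacities or the coefficients, and the periods never have to be clustered.

\subsection{Problem formulation}\label{sec:model}

An instance has items $i\in[n]$ with profits $p_i>0$ and weights $w_i>0$, capacities $0\le W_1\le\cdots\le W_T$, and coefficients $\lambda_1,\ldots,\lambda_T\ge0$. All numbers are rational. For a set $S$ of items, $p(S)$ and $w(S)$ are its total profit and weight. A \emph{solution} is a sequence $\cS=\langle S_1,\ldots,S_T\rangle$ with $\emptyset=S_0\subseteq S_1\subseteq\cdots\subseteq S_T\subseteq[n]$ and $w(S_t)\le W_t$ for all $t\in[T]$. The items of $S_t\setminus S_{t-1}$ are \emph{introduced} in period $t$. Writing $\lambda^{t+}=\lambda_t+\cdots+\lambda_T$, the \emph{value} of $\cS$ is
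\begin{equation}\label{eq:value}
\Psi(\cS)~=~\sum_{t\in[T]}\lambda_t\cdot p(S_t)~=~\sum_{t\in[T]}\ \sum_{i\in S_t\setminus S_{t-1}}p_i\cdot\lambda^{t+},
\end{equation}
and $\opt$ denotes the largest value of a solution.

\paragraph{Prefix-like sets.} A \emph{class} consists of all items having a given profit. We order each class by non-decreasing weight, with ties resolved in a fixed way. A set is \emph{prefix-like} if it meets every class in an initial segment.

\begin{observation}\label{obs:prefix}
Fix a solution and a class, and let $c_t$ be the number of members of the class in $S_t$. Replacing them by the first $c_t$ members of the class, for every $t$, gives a solution with the same profit in each period. In particular, some optimal solution consists of prefix-like sets.
\end{observation}

Indeed, the sets stay nested because $c_1\le\cdots\le c_T$, and none of them gains weight.

\subsection{Connections to earlier techniques}

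\paragraph{Knapsack algorithms.} Rounding profits into classes and taking the lightest items of each class first is a standard device \citep{CK05,FM18,AS23}. We borrow the term ``prefix-like'' and our basic notation from the last of these papers. The scaling in Section~\ref{sec:dp} is that of \citet{IK75}, and Aouad and Segev likewise minimize weight for a given accumulated value. Trading two identical items for one of twice the size is a classical way to reduce multiplicities, due to \citet{Lawler79}; see also \citet[Sec.~2.2]{KX15}, and the gluing of items for unbounded knapsack by \citet{JK15}. We adapt this idea to items of unequal weight in a nested sequence of sets, where the $k$ items left unpaired pay for the resulting loss.

\paragraph{Moving windows.} \citet{FM18} already concentrate on the $O(\frac1\eps\log\frac1\eps)$ classes just below the most profitable packed item, and they handle the lower classes by linear programming. Dynamic programs that remember a bounded window of scales are familiar in scheduling \citep{Afrati99}. The closest example is the efficient PTAS of \citet{MV18} for $1||\sum_j w_jf(C_j)$, a minimization counterpart of our problem, in which light jobs are ordered by Smith's rule and each job is confined to a window. More recently, \citet{SPS26} gave a PTAS for a knapsack problem with location-dependent profits. It assumes a continuity condition that the step functions arising here need not satisfy.

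\section{Approximation Scheme for Sparse Instances}\label{sec:sparse}

Fix an integer $k\ge2$, and consider the grid
\[
G~=~\bigl\{a\cdot2^b:\ a\in\{k,\ldots,2k-1\},\ b\in\mathbb{Z}\bigr\}.
\]
It is closed under doubling. For every $x>0$, the interval $(x/2,x]$ contains exactly $k$ grid points, one for each $a$. An instance is \emph{$k$-sparse} if all its profits belong to $G$ and every class has at most $k$ items. This section proves the following result.

\begin{theorem}\label{thm:sparse}
For a $k$-sparse instance $\cI$, a solution of value at least $(1-\frac2k)\cdot\opt$ can be computed in time $2^{O(k\log^2k)}\cdot|\cI|^{O(1)}$.
\end{theorem}

\subsection{Heads: Definitions and properties}

Define the \emph{threshold} and the \emph{head} of a set $S$ by
\[
\theta(S)~=~\frac{1}{2k^3}\cdot\max_{i\in S}p_i
\qquad\text{and}\qquad
H(S)~=~\{i\in S:\ p_i>\theta(S)\},
\]
with $\theta(\emptyset)=0$. Let $\cH$ be the family of prefix-like sets $A$ with $H(A)=A$. Passing from $S$ to $H(S)$ preserves the threshold and removes only entire classes from $S$. Hence the head of any prefix-like set belongs to $\cH$.

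\begin{lemma}\label{lem:heads}
Heads have the following properties:
\begin{enumerate}[label=(\alph*)]
\item Profit: $p(H(S))\ge(1-\frac1k)\cdot p(S)$ for every set $S$.
\item Number: $|\cH|\le n\cdot2^{O(k\log^2k)}$, and $\cH$ can be listed in time $2^{O(k\log^2k)}\cdot|\cI|^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $S\ne\emptyset$. By sparsity, at most $k^2$ items have their profit in any interval $(x/2,x]$. Applying this with $x=\theta(S)/2^j$ for $j=0,1,\ldots$ gives
\[
p(S\setminus H(S))~\le~\sum_{j\ge0}k^2\cdot\frac{\theta(S)}{2^j}~=~\frac1k\cdot\max_{i\in S}p_i~\le~\frac{p(S)}{k}.
\]

(b) There are at most $n$ choices for the largest profit $q$ in a non-empty set $A\in\cH$. All profits in $A$ then lie in $(q/(2k^3),q]$, an interval with at most $L=k\lceil\log_2(2k^3)\rceil$ grid points. Being prefix-like, $A$ is determined by how many items it takes at each of these points, and each such number is in $\{0,\ldots,k\}$. We can therefore list the non-empty members of $\cH$ by trying at most $n(k+1)^L=n\cdot2^{O(k\log^2k)}$ possibilities.
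\end{proof}

\subsection{Near-optimal walks}

We now represent solutions by sequences of heads. For $A,B\in\cH$, write $A\to B$ if
\[
\theta(A)\le\theta(B)\qquad\text{and}\qquad p_i\le\theta(B)\ \text{ for all } i\in A\setminus B.
\]
In such a step, the items of $B\setminus A$ are packed. The items of $A\setminus B$ stay in the knapsack but are no longer recorded.

A \emph{walk} of length $t$ is a sequence $\emptyset=A_0\to A_1\to\cdots\to A_t$, and its \emph{weight} is $\sum_{s\in[t]}w(A_s\setminus A_{s-1})$. It is \emph{feasible} if, for every $s\in[t]$, its first $s$ steps have weight at most $W_s$. The walk \emph{induces} the nested sets $S_s=A_0\cup\cdots\cup A_s$.

\begin{lemma}\label{lem:walks}
Walks have the following properties:
\begin{enumerate}[label=(\alph*)]
\item No repetition: The sets induced by a walk satisfy $S_s\setminus S_{s-1}=A_s\setminus A_{s-1}$ at every step $s$. Consequently, a walk of length $T$ is feasible if and only if it induces a solution.
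\item Near-optimality: Some feasible walk of length $T$ induces a solution of value at least $(1-\frac1k)\cdot\opt$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $i\in A_{r-1}\setminus A_r$, then $p_i\le\theta(A_r)\le\theta(A_s)$ for all $s\ge r$, and so $i\notin H(A_s)=A_s$. Thus an item that leaves the walk never returns. An item of $A_s\setminus A_{s-1}$ therefore lies in none of $A_0,\ldots,A_{s-1}$, which proves the identity. It follows that the first $s$ steps have weight exactly $w(S_s)$.

(b) By Observation~\ref{obs:prefix}, there is an optimal solution $\langle S_1^*,\ldots,S_T^*\rangle$ of prefix-like sets. Put $A_t=H(S_t^*)\in\cH$. The thresholds $\theta(A_t)=\theta(S_t^*)$ are non-decreasing in $t$. Any item of $A_{t-1}\setminus A_t$ belongs to $S_t^*\setminus H(S_t^*)$, so its profit is at most $\theta(A_t)$. Hence $A_0\to\cdots\to A_T$ is a walk. The sets it induces satisfy
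\[
H(S_t^*)~\subseteq~S_t~\subseteq~S_t^*.
\]
The second inclusion gives $w(S_t)\le W_t$, so the walk is feasible by (a). The first inclusion and Lemma~\ref{lem:heads}(a) give $p(S_t)\ge(1-\frac1k)\cdot p(S_t^*)$. Multiplying by $\lambda_t$ and summing over $t$ completes the proof.
\end{proof}

\subsection{The dynamic program}\label{sec:dp}

\paragraph{Scores.} Let $V=\max\{p_i\lambda^{t+}: w_i\le W_t\}$, or $V=0$ if no such pair $(i,t)$ exists. If $V=0$, then every solution has value $0$ by~\eqref{eq:value}, so assume that $V>0$. We have $V\le\opt$, because introducing only item $i$, in period $t$, is a solution whenever $w_i\le W_t$. Set
\[
\delta~=~\frac{V}{kn}\qquad\text{and}\qquad\sigma_t(X)~=~\sum_{i\in X}\left\lfloor\frac{p_i\lambda^{t+}}{\delta}\right\rfloor,
\]
and define the \emph{score} of a walk of length $t$ as $\sum_{s\in[t]}\sigma_s(A_s\setminus A_{s-1})$.

By Lemma~\ref{lem:walks}(a), each item contributes to the score at most once. In a feasible walk, an item $i$ that contributes at step $s$ has $w_i\le W_s$, so it contributes at most $kn$. Scores of feasible walks thus lie in $\{0,\ldots,kn^2\}$. Moreover, if a walk of length $T$ has score $v$ and induces the solution $\cS$, then~\eqref{eq:value} yields
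\begin{equation}\label{eq:score}
\delta v~\le~\Psi(\cS)~\le~\delta v+\delta n~\le~\delta v+\frac{\opt}{k}.
\end{equation}

\paragraph{States and value function.} For $t\in\{0,\ldots,T\}$, $B\in\cH$ and $v\in\{0,\ldots,kn^2\}$, let $F(t,B,v)$ be the least weight of a feasible walk of length $t$ that ends at $B$ and has score $v$. We put $F(t,B,v)=\infty$ when there is no such walk, and also for $v<0$.

\paragraph{Recursive equations.} The only finite entry with $t=0$ is $F(0,\emptyset,0)=0$. For $t\ge1$, a feasible walk of length $t$ is a feasible walk of length $t-1$ followed by a step $A\to B$ that keeps the total weight within $W_t$. The relation $A\to B$, the weight of this step and its score depend only on $t$, $A$ and $B$. Therefore, $F(t,B,v)$ equals
\begin{equation}\label{eq:dp}
\min_{A\in\cH:\ A\to B}\Bigl\{F\bigl(t-1,\,A,\,v-\sigma_t(B\setminus A)\bigr)+w(B\setminus A)\Bigr\}
\end{equation}
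if this minimum is at most $W_t$, and equals $\infty$ otherwise.

\subsection{Analysis: Performance guarantee and running time}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Fill the table using~\eqref{eq:dp}, trace back a feasible walk of length $T$ with maximum score, and return the solution it induces. By the upper bound in~\eqref{eq:score}, the walk of Lemma~\ref{lem:walks}(b) has a score $v$ with $\delta v\ge(1-\frac2k)\cdot\opt$. Our walk has score at least $v$, so by the lower bound in~\eqref{eq:score} its solution has value at least $(1-\frac2k)\cdot\opt$.

The table has $O(Tkn^2|\cH|)$ entries, and each is a minimum of at most $|\cH|$ terms. Every finite entry is the weight of a set of items and so has polynomial encoding length. The time bound now follows from Lemma~\ref{lem:heads}(b).
\end{proof}

\section{Approximation Scheme for General Instances}\label{sec:general}

We now prove Theorem~\ref{thm:main} by converting an arbitrary instance $\cI$ into a $k$-sparse one, where $k=\lceil4/\eps\rceil$. The capacities and coefficients remain unchanged.

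\subsection{Rounding and pairing}

\paragraph{Rounding.} Let $\hat\cI$ be the instance obtained by rounding each profit $p_i$ down to the nearest grid point $\hat p_i\in G$. The grid point after $a\cdot2^b$ is $(a+1)\cdot2^b$, and $a\ge k$, so $\hat p_i\ge(1-\frac1k)\cdot p_i$. Hence
\begin{equation}\label{eq:round}
\opt(\hat\cI)~\ge~\Bigl(1-\frac1k\Bigr)\cdot\opt(\cI).
\end{equation}

\paragraph{Pairing.} Declare all items of $\hat\cI$ \emph{active}. While active items remain, let $q$ be their smallest profit, let $i_1,\ldots,i_m$ be the active items of profit $q$ in order of non-decreasing weight, and perform the following round:
\begin{enumerate}
\item \emph{Freeze} the first $\min\{k,m\}$ of these items. They stay in the instance but cease to be active.
\item \emph{Merge} each of the pairs $\{i_{k+1},i_{k+2}\},\{i_{k+3},i_{k+4}\},\ldots$ into one active item, with profit $2q$ and the combined weight of the pair.
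\item \emph{Delete} $i_m$ if it was neither frozen nor merged.
\end{enumerate}
Each round reduces the number of active items, so there are at most $n$ rounds. Let $\cI'$ be the final instance. Its items represent pairwise disjoint bundles of original items, and each has the total weight and the total rounded profit of its bundle. We write $\hat p$ for profits in all of these instances.

After a round, every active item has profit greater than $q$, so $q$ increases strictly from round to round. Thus $i_1,\ldots,i_m$ is the entire class of profit $q$ at the start of its round, and the items frozen in that round form the entire class of profit $q$ in $\cI'$. Since $G$ is closed under doubling, $\cI'$ is $k$-sparse.

\subsection{Analysis}

\begin{lemma}\label{lem:pairing}
For every solution $\langle\hat S_1,\ldots,\hat S_T\rangle$ of $\hat\cI$, there is a solution $\langle S_1',\ldots,S_T'\rangle$ of $\cI'$ with $\hat p(S_t')\ge(1-\frac1k)\cdot\hat p(\hat S_t)$ for all $t$. In particular, $\opt(\cI')\ge(1-\frac1k)\cdot\opt(\hat\cI)$.
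\end{lemma}

\begin{proof}
We carry the solution through the rounds, keeping it a solution of the current instance. Consider the round for profit $q$. After applying Observation~\ref{obs:prefix} to this class alone, the set of period $t$ meets the class in $\{i_1,\ldots,i_{c_t}\}$, where $c_1\le\cdots\le c_T$. Round each $c_t$ down to the nearest member $c_t'$ of
\[
\{0,1,\ldots,k\}\cup\{k+2,\,k+4,\,k+6,\ldots\},
\]
and retain only $i_1,\ldots,i_{c_t'}$ from the class in period $t$. Rounding down is monotone, so the sets stay nested, and none of them gains weight. The retained segment consists of items frozen in this round and of complete pairs. Replacing these pairs by their merged items gives a solution of the instance produced by the round.

Let $\langle S_1',\ldots,S_T'\rangle$ be the solution after the last round, and fix a period $t$. The round for $q$ lowers the profit of this period by $(c_t-c_t')\cdot q\le q$. If it lowers the profit at all, then $c_t'\ge k$, so the period retains $k$ frozen items of profit $q$. Later rounds do not touch these items. The loss in this round is therefore at most $\frac1k$ times the total profit of the items of profit $q$ in $S_t'$. Distinct rounds have distinct values of $q$, and summing over them gives
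\[
\hat p(\hat S_t)-\hat p(S_t')~\le~\frac{\hat p(S_t')}{k}~\le~\frac{\hat p(\hat S_t)}{k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct $\cI'$, apply Theorem~\ref{thm:sparse} to it, and replace each item of the resulting solution by its bundle. The bundles are disjoint, so this preserves nestedness and the weight in every period. Restoring the original profits cannot decrease the value. By Theorem~\ref{thm:sparse}, Lemma~\ref{lem:pairing} and~\eqref{eq:round}, we obtain a solution of $\cI$ of value at least
\[
\Bigl(1-\frac2k\Bigr)\Bigl(1-\frac1k\Bigr)^2\cdot\opt(\cI)~\ge~\Bigl(1-\frac4k\Bigr)\cdot\opt(\cI)~\ge~(1-\eps)\cdot\opt(\cI).
\]
Both the size of $\cI'$ and the time to construct it are polynomial in $|\cI|$ and $\log k$. The total running time is thus $2^{O(k\log^2k)}\cdot|\cI|^{O(1)}$, with $k=\lceil4/\eps\rceil$.
\end{proof}

\section{Concluding Remarks}

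\paragraph{Time-dependent profits.} Rounding, pairing and passing to heads each preserve nearly all of the profit in every individual period. This is why the spread of the coefficients $\lambda_t$ plays no role in the proof. The argument does depend on the product form $p_i\lambda^{t+}$ of an item's contribution, which makes items of equal profit interchangeable in Observation~\ref{obs:prefix}. It therefore does not extend as it stands to the generalized problem of \citet{FSZ20}, where an item's contributions in different periods may be unrelated.

\end{document}
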